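\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\bm H}
\newcommand{\DD}{\bm D}
\newcommand{\vv}{\bm v}
\newcommand{\ov}{\overline}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Affine Vortices over the Half Plane are Holomorphic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify affine vortices over the upper half plane, the objects underlying the open quantum Kirwan map of Woodward and Xu. For a Hamiltonian action of a compact connected group on a K\"ahler manifold, those with boundary on an invariant Lagrangian in the zero level set are in bijection with holomorphic disks on that Lagrangian, modulo the group. No stability condition appears, and the two moduli problems have the same deformation and obstruction spaces. More generally, the moduli space of vortices over a bordered surface with boundary punctures does not depend on the area form. It follows that the three positivity conditions of Woodward and Xu reduce to one. We also show that weak unobstructedness does not propagate along Lagrangian isotopies: in dimension at least eight, every Lagrangian toric orbit is Lagrangian isotopic to a torus that is obstructed for all local systems and bulk deformations.
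\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Curve counts in a symplectic quotient differ from their gauged counterparts by contributions of \emph{affine vortices}, the finite energy solutions of the vortex equation on the plane. These arise as bubbles in the adiabatic limit of Gaio--Salamon \cite{GS}, and their counts define the quantum Kirwan map. They can be studied algebraically because they have been classified. Taubes \cite{T} showed that an abelian Higgs vortex is determined by its zeros. Xu \cite{X} treated circle actions on $\C^N$, and Venugopalan--Woodward \cite{VW} proved a Hitchin--Kobayashi correspondence for compact connected groups.

Woodward and Xu \cite{WX} constructed the open-string version of the quantum Kirwan map. It is an $A_\infty$ morphism from the quasimap Fukaya algebra of \cite{W} to a bulk-deformed Fukaya algebra in the quotient, and it counts affine vortices over the upper half plane $\HH$ with Lagrangian boundary condition. Compactness and Fredholm theory for these vortices were developed in \cite{WaX} and \cite{VX}. To our knowledge they have not been classified. In \cite{WX} the positivity of their Maslov indices is a separate hypothesis, checked by hand for toric orbits.

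In this paper we classify them, for every compact connected group, every K\"ahler target and every invariant Lagrangian in the zero level set on which the group acts freely. They turn out to be the same as the parametrized disks of the quasimap theory. This is a case of a general principle: on a surface with boundary, the moduli space of vortices does not see the area form, even if the total area is zero or infinite.

\subsection{Main results}

Let $K$ be a compact connected Lie group with complexification $G$. We identify $\fk$ with $\fk^*$ by an invariant inner product. Let $G$ act holomorphically on a K\"ahler manifold $(V,\omega,J)$, and suppose that the $K$-action is Hamiltonian with equivariant moment map $\mu:V\to\fk$. Unless stated otherwise we assume nothing about $V$ at infinity, and the quotient $X=\mu^{-1}(0)/K$ may be singular.

Let $\ov\Sigma$ be a compact connected Riemann surface with nonempty boundary, equipped with a conformal metric. Let $Z\subset\partial\ov\Sigma$ be finite and put $\Sigma=\ov\Sigma\smallsetminus Z$. Label each component of $\partial\Sigma$ by a $K$-invariant Lagrangian submanifold of $V$ contained in $\mu^{-1}(0)$. All $K$-bundles over $\Sigma$ are trivial, so a gauged map is a pair $\vv=(A,u)$ with $A\in\Omega^1(\Sigma,\fk)$ and $u:\Sigma\to V$.

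\begin{defn}\label{admissible}
A smooth gauged map is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $\ov\partial_Au=0$.
\item[(A2)] $u$ maps each component of $\partial\Sigma$ into the Lagrangian labelling it.
\item[(A3)] At each point of $Z$ the map $Ku:\Sigma\to V/K$ has a limit, and this limit is a free orbit in $\mu^{-1}(0)$.
\end{enumerate}
Let $\sigma:\Sigma\to[0,\infty)$ be smooth. A \emph{$\sigma$-vortex} is an admissible gauged map satisfying
\begin{equation}\label{vortex}
\F_\sigma(\vv):=*F_A+\sigma\,\mu(u)=0.
\end{equation}
Its energy is $E(\vv)=\int_\Sigma\big(\frac12|d_Au|^2+\sigma|\mu(u)|^2\big)\in[0,\infty]$.
\end{defn}

The function $\sigma$ is the density of the area form. It may vanish, and it may grow arbitrarily fast at the punctures. Let $\mathcal K$ be the group of smooth maps $\Sigma\to K$ and $\mathcal M_\sigma$ the set of $\sigma$-vortices modulo $\mathcal K$. Let $\mathcal G$ be the group of smooth maps $g=ke^{i\xi}:\Sigma\to G$, with $k\in\mathcal K$, for which $\xi:\Sigma\to\fk$ vanishes on $\partial\Sigma$ and tends to zero at $Z$. It acts on admissible gauged maps.

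\begin{thm}\label{main}
For every $\sigma$, each $\mathcal G$-orbit of admissible gauged maps contains exactly one $\mathcal K$-orbit of $\sigma$-vortices. The resulting bijections $\mathcal M_\sigma\to\mathcal M_{\sigma'}$ preserve the energy and the restriction of $Ku$ to the boundary. They also preserve convergence of sequences, in the sense of Definition \ref{convergence}.
\end{thm}

For example, the vortex strips and polygons with boundary on a collection of such Lagrangians are the same, for every area form, as the holomorphic strips and polygons in $V$ modulo $K$.

We now specialize to the half plane. Let $L_V\subset\mu^{-1}(0)$ be a compact invariant Lagrangian on which $K$ acts freely, and let $L=L_V/K$. Regard $\HH$ as the closed disk $\DD$ minus a boundary point. By an \emph{affine vortex over $\HH$} we mean a finite energy vortex for the area form $ds\wedge dt$ with boundary on $L_V$. The papers \cite{WaX,WX} work under the following hypothesis.
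\begin{enumerate}
\item[(H)] The map $\mu$ is proper, $K$ acts freely on $\mu^{-1}(0)$, and $V$ is compact or convex at infinity in the sense of \cite[Definition 2.1]{WX}.
\end{enumerate}
Under (H), condition (A3) holds for every finite energy solution with relatively compact image \cite[Theorem 1.3]{WaX}. So our affine vortices are the usual ones for the complex structure $J$.

\begin{thm}\label{halfplane}\hfill
\begin{enumerate}
\item There is a canonical bijection
\[
\big\{\text{holomorphic }u:(\DD,\partial\DD)\to(V,L_V)\big\}/K\ \longrightarrow\ \big\{\text{affine vortices over }\HH\big\}/\mathcal K.
\]
It preserves the class in $H_2(V,L_V)$, the energy, and the evaluation maps to $L$ at all boundary points, including $\infty$.
\item Assume {\rm(H)}, and let the disk $u$ correspond to the vortex $\vv$. Let $D_u$ be the linearized Cauchy--Riemann operator and $D^+_{\vv}$ the linearized vortex operator with gauge fixing. Then
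\[
\ker D^+_{\vv}\cong\ker D_u/\fk,\qquad \operatorname{coker}D^+_{\vv}\cong\operatorname{coker}D_u.
\]
In particular $\vv$ is regular if and only if $u$ is.
\end{enumerate}
\end{thm}

Thus $PSL(2,\mathbb R)$ acts on the moduli space of affine vortices, although only the translations preserve the equation. If $V$ is a unitary representation, Gromov's theorem \cite{G} shows that every $L_V$ bounds an affine vortex of positive energy.

The classification simplifies the comparison of disk potentials. Woodward and Xu use three conditions \cite[Definition 7.10]{WX}, which require positive Maslov index for
\begin{enumerate}
\item[(P1)] every nonconstant holomorphic disk in $(V,L_V)$;
\item[(P2)] every nonconstant holomorphic disk in $(X,L)$;
\item[(P3)] every affine vortex over $\HH$ of positive energy.
\end{enumerate}
They deduce weak unobstructedness from (P1). From all three they deduce that the quasimap potential $\mathbf W^0$ equals the bulk-deformed potential $\mathbf W^\infty$ as a function of the local system.

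\begin{cor}\label{positivity}
Assume {\rm(H)}. Then {\rm(P1)} is equivalent to {\rm(P3)} and implies {\rm(P2)}. Hence, in the setting of \cite[Theorem 1.4]{WX}, condition {\rm(P1)} alone gives $\mathbf W^0=\mathbf W^\infty$.
\end{cor}

One might hope to pass from Lagrangians satisfying (P1) to others by isotopy. Indeed, Yuan \cite{Y} proved that a strong form of unobstructedness is preserved in connected families of graded Lagrangians. Our last theorem shows that this fails without the grading, already for tori. We call $L$ \emph{totally obstructed} if the weak Maurer--Cartan equation of its Fukaya--Oh--Ohta--Ono algebra \cite{FOOO,FOOO2} has no solution $b\in H^{\rm odd}(L;\Lambda_+)$, for any spin structure, rank one local system or bulk deformation. Here $\Lambda_+$ is the maximal ideal of the complex Novikov ring.

\begin{thm}\label{obstructed}
Let $M$ be a closed symplectic manifold of dimension $2n\geq8$. Every product torus in a Darboux ball of $M$ is Lagrangian isotopic, inside that ball, to a totally obstructed torus.
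\end{thm}

\subsection{Examples}

\subsubsection{Toric manifolds}
Let $X$ be a compact toric manifold, presented as the quotient of $V=\C^N$ by a subtorus $K\subset T^N$. Let $L\subset X$ be a Lagrangian orbit. We obtain the analogue of Taubes' theorem.

\begin{cor}\label{toric}
Let $x\in L$, and let $D_1,\dots,D_N$ be finite effective divisors in the interior of $\HH$. Up to gauge equivalence there is exactly one affine vortex $(A,u)$ over $\HH$ with limit $x$ such that $u_j$ has zero divisor $D_j$ for every $j$. All affine vortices with boundary on $L_V$ arise in this way, and all are regular.
\end{cor}

In contrast with the case of the plane, the degrees of the $D_j$ are unconstrained. Note also that an orbit near a vertex of the moment polytope is a product torus in a Darboux ball. So if $\dim X\geq8$, Theorem \ref{obstructed} shows that $L$ is Lagrangian isotopic to a totally obstructed torus.

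\subsubsection{Polygon spaces}
Let $SO(3)$ act diagonally on $V=(S^2)^{2l+3}$. Let $L_V$ be the product of $l$ anti-diagonals with the set of triples of unit vectors of sum zero, as in \cite[Section 9]{WX}.

\begin{cor}\label{polygon}
All affine vortices over $\HH$ with boundary on this Lagrangian are regular, and $\mathbf W^0=\mathbf W^\infty$.
\end{cor}

\subsection{Further remarks}

The fact that a boundary removes the need for a stability condition is due to Donaldson \cite{D}. Venugopalan \cite{V} extended it to vortices over compact bordered surfaces, using the heat flow. Her work is the closest predecessor of Theorem \ref{main}, and the case $Z=\emptyset$ is essentially contained in it. We include a proof of that case which needs no assumption on $V$ at infinity. The convexity used in Section \ref{sec2} is familiar from \cite{D} and Mundet \cite{Mu}, and exhaustion by Dirichlet problems goes back to Simpson \cite{Si}. What is added here is the treatment of the punctures. Our barrier function is built from the holomorphic map to the quotient, so it is independent of the area form and requires no decay estimate. Holomorphic disks in $V$ and in $X$ have been compared, without vortices, by Woodward \cite{W} and Kim \cite{Kim}.

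The local model for Theorem \ref{obstructed} is the Harvey--Lawson Lagrangian \cite{HL}, whose holomorphic disks are familiar from Aganagic--Vafa \cite{AV}. Thickening an isotropic submanifold by small circles is also a standard construction; see \cite{ALP}. For obstructed Lagrangians of a different kind see Hicks \cite{Hi}.

Our results fall short of a computation of the open quantum Kirwan map. They concern the integrable complex structure, not the perturbed equations of \cite{WX}. They identify the open moduli spaces, not their compactifications, which are different. In particular they do not remove the semi-Fano hypothesis from Corollary \ref{positivity}.

The paper is arranged as follows. Section \ref{sec2} contains the identities for complex gauge transformations, and Section \ref{sec3} solves the Dirichlet problem. In Section \ref{sec4} we prove Theorem \ref{main} and Theorem \ref{halfplane}(a). Section \ref{sec5} compares the linearized operators, and Section \ref{sec6} derives the corollaries. Section \ref{sec7}, which is independent of the others, proves Theorem \ref{obstructed}.

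\section{Gauged maps with boundary}\label{sec2}

In this section we fix conventions and compute the effect of a complex gauge transformation on the vortex equation and on the energy.

\subsection{Conventions}

For $\xi\in\fk$ let $\X_\xi$ be the generating vector field, so that $d\langle\mu,\xi\rangle=\omega(\X_\xi,\cdot)$. The infinitesimal action of $\g$ and its adjoint are
\[
\rho(\eta+i\zeta)=\X_\eta+J\X_\zeta,\qquad \rho^*w=d\mu(Jw)+i\,d\mu(w).
\]
Orbits in $\mu^{-1}(0)$ are isotropic. Hence $\rho$ is injective on $\g$ along any free orbit in $\mu^{-1}(0)$. We write $d_Au=du+\X_A$, and $\Delta=*d{*}d$, so that subharmonic functions satisfy $\Delta f\geq0$.

Fix an embedding $K\subset U(m)$, so that $G\subset GL(m,\C)$. A map $g:\Sigma\to G$ acts on gauged maps by
\[
g(A,u)=(gA,gu),\qquad \ov\partial_{gA}=g\circ\ov\partial_A\circ g^{-1}.
\]
With $h=g^*g$ one has the standard formulas
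\begin{equation}\label{standard}
\ov\partial_{gA}(gu)=g_*\,\ov\partial_Au,\qquad g^{-1}F_{gA}\,g=F_A+\ov\partial_A(h^{-1}\partial_Ah).
\end{equation}
The group $\mathcal G$ consists of those $g$ for which $h=1$ on $\partial\Sigma$ and $h\to1$ at $Z$. Given $\xi:\Sigma\to\fk$, put $\vv_\tau=(A_\tau,u_\tau)=e^{i\tau\xi}\vv$. Then
\begin{equation}\label{variation}
\dot u_\tau=J\X_\xi,\qquad \dot A_\tau=-*d_{A_\tau}\xi,\qquad
\frac{d}{d\tau}\F_\sigma(\vv_\tau)=d_{A_\tau}^*d_{A_\tau}\xi+\sigma\,d\mu(J\X_\xi).
\end{equation}
The last term is symmetric and nonnegative in $\xi$, since $\langle d\mu(J\X_\xi),\eta\rangle=\langle\X_\xi,\X_\eta\rangle$.

\subsection{The maximum principle}

The next two statements hold for all gauged maps, holomorphic or not.

\begin{lemma}\label{kato}
On the set where $\xi\neq0$,
\[
\Delta|\xi|\ \geq\ -|\F_\sigma(\vv_1)-\F_\sigma(\vv_0)|+\frac{\sigma}{|\xi|}\int_0^1|\X_\xi(u_\tau)|^2\,d\tau.
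\]
\end{lemma}

\begin{proof}
Computing $\frac12\Delta|\xi|^2$ in two ways gives
\[
|\xi|\Delta|\xi|+\big|d|\xi|\big|^2=|d_{A_\tau}\xi|^2-\langle d_{A_\tau}^*d_{A_\tau}\xi,\xi\rangle.
\]
By Kato's inequality and \eqref{variation},
\[
|\xi|\Delta|\xi|\geq-\frac{d}{d\tau}\langle\F_\sigma(\vv_\tau),\xi\rangle+\sigma|\X_\xi(u_\tau)|^2.
\]
Integrate over $\tau\in[0,1]$.
\end{proof}

\begin{cor}\label{comparison}
Let $S$ be a compact connected surface with nonempty boundary. Let $\xi$ and $\beta\geq0$ be continuous on $S$ and smooth in its interior. Suppose that $\xi|_{\partial S}=0$ and that, in the interior,
\[
\F_\sigma(e^{i\xi}\vv)=0,\qquad -\Delta\beta\geq|\F_\sigma(\vv)|.
\]
Then $|\xi|\leq\beta$.
\end{cor}

\begin{proof}
The function $|\xi|-\beta$ is subharmonic on the open set where it is positive, and it is nonpositive on $\partial S$.
\end{proof}

\subsection{The energy}

For a gauged map put $\Omega(\vv)=u^*\omega-d\langle\mu(u),A\rangle$. This two-form is $\mathcal K$-invariant. If $\ov\partial_Au=0$, then
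\[
*\Omega(\vv)=\tfrac12|d_Au|^2-\langle\mu(u),*F_A\rangle.
\]
So for a $\sigma$-vortex $\Omega(\vv)$ is the energy density, whatever $\sigma$ is.

\begin{lemma}\label{energy}
A $\sigma$-vortex and a $\sigma'$-vortex in the same $\mathcal G$-orbit have the same energy.
\end{lemma}

\begin{proof}
We may take them to be $\vv_0$ and $\vv_1=e^{i\xi}\vv_0$. By \eqref{variation},
\[
\frac{d}{d\tau}\Omega(\vv_\tau)=d\Big(\omega(J\X_\xi,d_{A_\tau}u_\tau)+\langle\mu(u_\tau),*d_{A_\tau}\xi\rangle\Big).
\]
Since $\vv_\tau$ is holomorphic, the first term in the parentheses equals $\omega(\X_\xi,*d_{A_\tau}u_\tau)=\langle *d_{A_\tau}\mu(u_\tau),\xi\rangle$. Therefore
\[
\Omega(\vv_1)-\Omega(\vv_0)=d{*}d\Psi,\qquad \Psi=\int_0^1\langle\mu(u_\tau),\xi\rangle\,d\tau.
\]
Both $\xi$ and $\mu(u_\tau)$ vanish on $\partial\Sigma$, so $\Psi$ and $d\Psi$ vanish there. Moreover $\Psi\to0$ at $Z$.

Near each puncture choose a holomorphic coordinate $x+iy\in[0,\infty)\times[0,\pi]$. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi_R$ equal $\chi(x-R)$ on these strips and $1$ elsewhere. Green's formula has no boundary terms, and gives
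\[
\Big|\int_\Sigma\chi_R\,d{*}d\Psi\Big|=\Big|\int_\Sigma\Psi\,d{*}d\chi_R\Big|\leq C\sup_{x\geq R}|\Psi|\longrightarrow0.
\]
The forms $\Omega(\vv_0)$ and $\Omega(\vv_1)$ are nonnegative, so the lemma follows by monotone convergence.
\end{proof}

\subsection{Gauged maps into the zero level set}

The curvature of a holomorphic gauged map with values in $\mu^{-1}(0)$ is dominated by the Laplacian of a bounded function.

\begin{lemma}\label{zero}
A free orbit $O\subset\mu^{-1}(0)$ has an invariant neighborhood $Y$ in $\mu^{-1}(0)$, carrying an invariant smooth function $f$, with the following properties.
\begin{enumerate}
\item For some $\delta>0$, the map $(\eta,y)\mapsto e^{i\eta}y$ is an equivariant diffeomorphism from $\{|\eta|<\delta\}\times Y$ onto a neighborhood of $O$ in $V$. The point $e^{i\eta}y$ lies in $\mu^{-1}(0)$ only if $\eta=0$.
\item If $\ov\partial_Au=0$ and $u$ takes values in $Y$, then $|F_A|\leq\Delta(f\circ u)$.
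\end{enumerate}
\end{lemma}

\begin{proof}
Along $O$ the moment map is a submersion, and $J\X_\fk$ is the normal space of $\mu^{-1}(0)$. So the first assertion of (a) is the inverse function theorem. The second holds because $\langle\mu(e^{i\eta}y),\eta\rangle=\int_0^1|\X_\eta(e^{i\tau\eta}y)|^2d\tau$ is positive for $\eta\neq0$.

For small $Y$ the quotient $Y/K$ is a K\"ahler manifold. The distribution $\mathcal H=TY\cap JTY$ is a connection on $Y\to Y/K$, and it maps complex isometrically onto $T(Y/K)$. In the situation of (b), the image of $d_Au$ is a complex subspace of $TY$, so it lies in $\mathcal H$. Hence the projection $\bar u$ of $u$ to $Y/K$ is holomorphic, and $A$ is the pullback of the connection $\mathcal H$. After shrinking $Y$ we get $|F_A|\leq C|d\bar u|^2$. We may also assume that $Y/K$ is relatively compact in a holomorphic chart $w$. Then $\Delta|w\circ\bar u|^2\geq c|d\bar u|^2$ for some $c>0$, and we take $f=(C/c)|w|^2$.
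\end{proof}

\section{The Dirichlet problem}\label{sec3}

In this section we solve \eqref{vortex} on a compact surface by the continuity method. We first show that a uniform bound on the complex gauge transformation controls all its derivatives.

\begin{lemma}\label{compact}
Let $S$ be a Riemann surface with boundary, not necessarily compact. Suppose that $(A_j,u_j,\sigma_j)$ converges in $C^\infty_{\rm loc}(S)$. Let $\xi_j$ be smooth, locally uniformly bounded, and zero on $\partial S$, with $\F_{\sigma_j}(e^{i\xi_j}(A_j,u_j))=0$. Then a subsequence of $\xi_j$ converges in $C^\infty_{\rm loc}(S)$.
\end{lemma}

\begin{proof}
It suffices to bound all derivatives near a given point. Fix $p>2$ and a compact neighborhood of the point with smooth boundary. On it the maps $e^{i\xi_j}u_j$ stay in a compact set. By the equation, the connections $e^{i\xi_j}A_j$ therefore have uniformly bounded curvature. Uhlenbeck's theorem \cite[Theorem A]{We} gives $K$-valued gauge transformations $k_j$ of class $W^{2,p}$ such that $B_j=k_je^{i\xi_j}A_j$ is bounded in $W^{1,p}$.

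Put $g_j=k_je^{i\xi_j}$. The matrices $g_j$ and $g_j^{-1}$ are uniformly bounded and satisfy
\[
\ov\partial g_j=g_jA_j^{0,1}-B_j^{0,1}g_j,\qquad
\ov\partial(g_j^{-1})=g_j^{-1}B_j^{0,1}-A_j^{0,1}g_j^{-1}.
\]
On $\partial S$ the pair $(g_j,g_j^{-1})$ lies in the subspace $\{(P,P^*)\}$ of $\mathfrak{gl}(m,\C)^2$. This is a linear, maximally totally real boundary condition. Apply the local $L^p$ estimate for $\ov\partial$ twice, on successively smaller neighborhoods. It bounds $g_j$ first in $W^{1,p}$ and then in $W^{2,p}$. Hence $h_j=g_j^*g_j=e^{2i\xi_j}$ is bounded in $C^{1,\alpha}$ for some $\alpha>0$.

By \eqref{standard}, the equation for $h_j$ has the form
\begin{equation}\label{semilinear}
\Delta h_j=Q_j(z,h_j,dh_j),\qquad h_j|_{\partial S}=1,
\end{equation}
where the functions $Q_j$ are smooth and converge in $C^\infty_{\rm loc}$. The Schauder estimates now bound all derivatives.
\end{proof}

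\begin{prop}\label{dirichlet}
Let $S$ be a compact connected Riemann surface with nonempty smooth boundary. For every smooth gauged map $(A,u)$ on $S$ and every smooth $\sigma\geq0$, there is a smooth $\xi$ with $\xi|_{\partial S}=0$ and $\F_\sigma(e^{i\xi}(A,u))=0$.
\end{prop}

\begin{proof}
Let $I\subset[0,1]$ be the set of $\tau$ for which the problem with data $(\tau A,u,\tau\sigma)$ has a solution. It contains $0$, with $\xi=0$.

The functions $\F_{\tau\sigma}(\tau A,u)$ are bounded by a constant $C$ independent of $\tau$. By Corollary \ref{comparison}, every solution is bounded by the function $\beta$ with $-\Delta\beta=C$ and $\beta|_{\partial S}=0$. So $I$ is closed by Lemma \ref{compact}.

Let $\xi$ be a solution at $\tau_0$. Consider the map
\[
(\tau,\eta)\longmapsto\F_{\tau\sigma}\big(e^{i\eta}e^{i\xi}(\tau A,u)\big)\in C^{\alpha}(S,\fk),
\]
defined for $\eta\in C^{2,\alpha}(S,\fk)$ vanishing on $\partial S$. By \eqref{variation}, its derivative in $\eta$ at $(\tau_0,0)$ is a connection Laplacian with Dirichlet condition, plus a nonnegative endomorphism. This operator is invertible. So the map has a zero $\eta$ for every $\tau$ near $\tau_0$. Write $e^{i\eta}e^{i\xi}=ke^{i\xi'}$. Then $\xi'$ is a solution at $\tau$, and it is smooth by \eqref{semilinear}. Thus $I$ is open, and $1\in I$.
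\end{proof}

\section{The correspondence}\label{sec4}

In this section we pass from compact surfaces to punctured ones.

\subsection{The barrier}

Call an admissible gauged map \emph{normalized} if $\mu(u)=0$ near $Z$. Every $\mathcal G$-orbit contains one. Indeed, near a puncture Lemma \ref{zero}(a) lets us write $u=e^{i\eta}y$. Here $\eta$ vanishes on the boundary and tends to zero at the puncture. We then apply $e^{-i\chi\eta}\in\mathcal G$, where $\chi$ is a cutoff function equal to $1$ near the puncture.

\begin{lemma}\label{barrier}
Let $\vv$ be normalized. There is a continuous function $\beta\geq0$ on $\ov\Sigma$, smooth in the interior and zero on $\partial\ov\Sigma$, with $-\Delta\beta\geq|\F_\sigma(\vv)|$.
\end{lemma}

\begin{proof}
For $z\in Z$ let $Y_z$ and $f_z$ be given by Lemma \ref{zero} for the limiting orbit. Choose cutoff functions $\chi_z$ with disjoint supports, equal to $1$ near $z$ and supported where $u$ takes values in $Y_z$. Put
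\[
\varphi=\sum_{z\in Z}\chi_z\cdot(f_z\circ u).
\]
This function is smooth on $\Sigma$, and by (A3) it extends continuously to $\ov\Sigma$. Near $Z$ the term $\sigma\mu(u)$ vanishes, so there $|\F_\sigma(\vv)|=|F_A|\leq\Delta\varphi$. The rest of $\Sigma$ is compact. Hence for some constant $C\geq0$,
\begin{equation}\label{const}
|\F_\sigma(\vv)|\leq\Delta\varphi+C\quad\text{on }\Sigma.
\end{equation}
Let $\psi$ solve $-\Delta\psi=C$ with the continuous boundary values $\varphi|_{\partial\ov\Sigma}$, and put $\beta=\psi-\varphi$. Then $\beta$ vanishes on the boundary and satisfies the required inequality. In particular it is superharmonic, hence nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the following notion of convergence.

\begin{defn}\label{convergence}
A sequence in $\mathcal M_\sigma$ \emph{converges} to $[A,u]$ if it has representatives $(A_j,u_j)$ converging to $(A,u)$ in $C^\infty_{\rm loc}(\Sigma)$, with $Ku_j\to Ku$ uniformly on $\Sigma$.
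\end{defn}

\noindent\emph{Existence.} Let $\vv$ be normalized, with barrier $\beta$. Remove smaller and smaller half disks around the punctures and round the corners. This exhausts $\Sigma$ by compact connected subsurfaces $S_j$ with smooth boundary. Proposition \ref{dirichlet} gives a solution $\xi_j$ on $S_j$, and $|\xi_j|\leq\beta$ by Corollary \ref{comparison}. By Lemma \ref{compact} and a diagonal argument, a subsequence converges in $C^\infty_{\rm loc}(\Sigma)$. The limit $\xi$ satisfies
\begin{equation}\label{bound}
\F_\sigma(e^{i\xi}\vv)=0,\qquad|\xi|\leq\beta.
\end{equation}
Since $\beta$ is continuous and vanishes on all of $\partial\ov\Sigma$, we have $e^{i\xi}\in\mathcal G$.

\medskip\noindent\emph{Uniqueness.} Suppose that $\vv'$ and $ke^{i\eta}\vv'$ are $\sigma$-vortices, with $ke^{i\eta}\in\mathcal G$. Then $\eta$ extends continuously by zero to $\partial\ov\Sigma$. Corollary \ref{comparison} on $\ov\Sigma$, with $\beta=0$, gives $\eta=0$. By the uniqueness of the polar decomposition, the function $\xi$ in \eqref{bound} is also unique.

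Thus every $\mathcal M_\sigma$ is identified with the set of $\mathcal G$-orbits of admissible gauged maps. Elements of $\mathcal G$ do not change $Ku$ on the boundary. The energy is preserved by Lemma \ref{energy}.

\medskip\noindent\emph{Continuity.} Let admissible gauged maps $\vv_j$ converge to $\vv$ as in Definition \ref{convergence}. By uniform convergence, for large $j$ we can normalize $\vv_j$ and $\vv$ using the same sets $Y_z$ and the same cutoff functions. The normalized maps still converge, so we may assume that all the maps are normalized.

In the proof of Lemma \ref{barrier} we can then use the same $f_z$, the same $\chi_z$, and the same constant in \eqref{const}, for all large $j$. We have $\varphi_j\to\varphi$ uniformly, hence $\beta_j\to\beta$ uniformly by the maximum principle. Let $\xi_j$ be the solution of \eqref{bound} for $\vv_j$. By Lemma \ref{compact} and uniqueness, $\xi_j\to\xi$ in $C^\infty_{\rm loc}$. The bound $|\xi_j|\leq\beta_j$ makes this convergence uniform on $\Sigma$. So $e^{i\xi_j}\vv_j$ converges to $e^{i\xi}\vv$. \qed

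\subsection{The half plane}

\begin{proof}[Proof of Theorem \ref{halfplane}(a)]
Apply Theorem \ref{main} to $\Sigma=\HH$ and the area forms $0$ and $ds\wedge dt$. A $0$-vortex has a flat connection. It is therefore gauge equivalent to a pair $(0,u)$, where $u:\HH\to V$ is holomorphic and unique up to the action of $K$. By (A3) the image of $u$ is relatively compact. If its energy is finite, $u$ extends smoothly to $\DD$ by removal of singularities \cite[Theorem 4.1.2]{MS}. Conversely, every holomorphic disk gives a $0$-vortex of finite energy. This establishes the bijection.

The vortex corresponding to $u$ is $e^{i\xi}(0,u)$, where $\xi$ is continuous on $\DD$ and vanishes on $\partial\DD$. The maps $e^{i\tau\xi}u$, $\tau\in[0,1]$, form a homotopy relative to $\partial\DD$. So the class and the boundary values are preserved.
\end{proof}

\subsection{The adiabatic limit}

The correspondence also approximates holomorphic curves in the quotient by vortices, with no transversality assumption. Assume (H), let $Z=\emptyset$, and let $\sigma>0$. Let $\bar u:\Sigma\to X$ be holomorphic with boundary on $L$. Pulling back the bundle $\mu^{-1}(0)\to X$ with its connection gives an admissible gauged map $\vv=(A,u)$ with $\mu(u)=0$.

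\begin{prop}
Let $e^{i\xi_R}\vv$ be the $R\sigma$-vortex in the orbit of $\vv$. Then $\sup|\xi_R|=O(1/R)$ as $R\to\infty$.
\end{prop}

\begin{proof}
The map $\rho$ is injective on $G\mu^{-1}(0)$, and $\mu^{-1}(0)$ is compact. So there is $c>0$ with
\[
\int_0^1|\X_\xi(e^{i\tau\xi}y)|^2d\tau\geq c\,|\xi|\min(|\xi|,1)
\]
for all $\xi\in\fk$ and $y\in\mu^{-1}(0)$. At a positive maximum of $|\xi_R|$, Lemma \ref{kato} gives $cR\sigma\min(|\xi_R|,1)\leq|F_A|$.
\end{proof}

\section{Transversality}\label{sec5}

In this section we prove Theorem \ref{halfplane}(b). We construct an injection between the kernels and an injection, in the opposite direction, between the duals of the cokernels. The index formula then shows that both are isomorphisms. We assume (H).

\subsection{The linearized operators}

Fix $p\in(2,4)$. Let $\tilde L^p$ be the $L^p$ space on $\HH$ for the measure $(1+|z|)^{2p-4}ds\,dt$. H\"older's inequality gives $\tilde L^p\subset L^2(\HH)$. A change of variables shows that $\alpha\in\tilde L^p$ if and only if the form $\alpha\,d\bar z$ is of class $L^p$ on $\DD$.

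Let $\vv$ be an affine vortex. Let $\nabla$ denote the connections it induces on the pullback of $TV$ and on the trivial bundle with fibre $\g$. Put $\ov D=\nabla_s+i\nabla_t$ and $D=\nabla_s-i\nabla_t$. We write a variation of $\vv$ as $(w,\alpha)$. Here $w$ is the variation of the map, and $\alpha=\eta+i\zeta$ records the variation $\eta\,ds+\zeta\,dt$ of the connection. Since $\nabla J=0$, the operator of \cite[Section 2.3]{WX} is
\[
D^+_{\vv}(w,\alpha)=\big(\ov Dw+\rho\alpha,\ D\alpha+\rho^*w\big),
\]
with the boundary conditions $w\in TL_V$ and $\alpha\in\fk$. Its target is $\tilde L^p$. Its domain is the weighted Sobolev space with norm
\[
\|w\|_{L^\infty}+\|\nabla(w,\alpha)\|_{\tilde L^p}+\|\rho^*w\|_{\tilde L^p}+\|\alpha\|_{\tilde L^p}.
\]
We use the theorem of Venugopalan--Xu \cite{VX}, as stated in \cite[Theorem 2.4]{WX} and the paragraph following it: for a vortex of class $B$, this operator is Fredholm of index $\dim L+\operatorname{Maslov}(B)$.

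Now let $\vv=g(0,u)$ correspond to the disk $u$, with $g=e^{i\xi}$. By the Riemann--Roch theorem,
\begin{equation}\label{index}
\operatorname{index}D^+_{\vv}=\operatorname{index}D_u-\dim K.
\end{equation}
Write $\ov D_0$ and $\rho_0$ for the operators associated with $(0,u)$, so that $\ov D_0$ is $D_u$ in the coordinate $z$. Put $w'=g_*^{-1}w$ and $\alpha'=\operatorname{Ad}_g^{-1}\alpha$. These substitutions and their inverses are uniformly bounded, and they are the identity on the boundary. Linearizing the first formula of \eqref{standard} gives
\begin{equation}\label{intertwine}
g_*^{-1}(\ov Dw+\rho\alpha)=\ov D_0w'+\rho_0\alpha'.
\end{equation}

\subsection{The kernels}

\begin{lemma}\label{kernel}
There is a natural injection $\ker D^+_{\vv}\to\ker D_u/\rho_0(\fk)$.
\end{lemma}

\begin{proof}
Let $(w,\alpha)\in\ker D^+_{\vv}$. The Cauchy--Riemann operator on the disk with real boundary values is surjective. So there is $\gamma'\in W^{1,p}(\DD,\g)$ with
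\[
(\partial_s+i\partial_t)\gamma'=\alpha',\qquad\gamma'(\partial\DD)\subset\fk,
\]
unique up to a constant in $\fk$. By \eqref{intertwine}, the section $\hat w=w'+\rho_0\gamma'$ of $u^*TV$ is holomorphic on $\HH$. It is bounded and has boundary values in $TL_V$. Cutting off at the puncture shows that it is a weak solution on all of $\DD$. It is therefore smooth on $\DD$, by elliptic regularity \cite[Appendix C]{MS}. We send $(w,\alpha)$ to the class of $\hat w$.

Suppose that this class is zero. After changing $\gamma'$ by a constant we have $\hat w=0$. With $\gamma=\operatorname{Ad}_g\gamma'$ this means
\[
w=-\rho\gamma,\qquad\alpha=\ov D\gamma,\qquad D\alpha=\rho^*\rho\gamma.
\]
Both $\alpha$ and $\rho^*w$ lie in $L^2$. By (A3), $\rho^*\rho$ is uniformly invertible near infinity, so $\gamma\in L^2$ as well. We may therefore pair the last equation with $\gamma$ and integrate by parts. The boundary term is the integral of $\langle i\alpha,\gamma\rangle$, which vanishes because $\alpha$ and $\gamma$ are $\fk$-valued on $\partial\HH$. We obtain $\|\rho\gamma\|_{L^2}^2+\|\alpha\|_{L^2}^2=0$, so $(w,\alpha)=0$.
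\end{proof}

\subsection{The cokernels}

By Serre duality, $(\operatorname{coker}D_u)^*$ is the space of holomorphic one-forms $\theta$ on $\DD$ with values in the complex dual of $u^*TV$ that satisfy the following boundary condition: for $w\in TL_V$, the form $\theta(w)$ is real on $T\partial\DD$. Every such form satisfies
\begin{equation}\label{annihilate}
\theta\circ\rho_0=0.
\end{equation}
Indeed, for constant $\eta\in\fk$ the holomorphic one-form $\theta(\X_\eta)$ is real on the boundary. It extends by reflection to the sphere, and so it vanishes. Complex linearity then gives \eqref{annihilate} on $\g$.

\begin{lemma}\label{cokernel}
There is a natural injection $(\operatorname{coker}D_u)^*\to(\operatorname{coker}D^+_{\vv})^*$.
\end{lemma}

\begin{proof}
On $\HH$ write $\theta=\vartheta\,dz$, so that $|\vartheta|=O(|z|^{-2})$. The functional
\[
(\varsigma_1,\varsigma_2)\longmapsto\operatorname{Re}\int_{\HH}\vartheta(g_*^{-1}\varsigma_1)\,ds\,dt
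\]
is bounded on $\tilde L^p$, and it is nonzero if $\theta\neq0$. By \eqref{intertwine} and \eqref{annihilate}, its value on $D^+_{\vv}(w,\alpha)$ is
\[
\operatorname{Re}\int_{\HH}(\partial_s+i\partial_t)\big(\vartheta(w')\big)\,ds\,dt.
\]
Apply Stokes' theorem on the half disk of radius $R$. The semicircle contributes $O(1/R)$, because $w'$ is bounded. The real axis contributes the integral of $\operatorname{Im}\vartheta(w')$, which is zero. So the functional annihilates the image of $D^+_{\vv}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfplane}(b)]
The two lemmas give
\[
\dim\ker D^+_{\vv}\leq\dim\ker D_u-\dim K,\qquad
\dim\operatorname{coker}D^+_{\vv}\geq\dim\operatorname{coker}D_u.
\]
By \eqref{index} both are equalities, so both injections are isomorphisms.
\end{proof}

\section{Positivity conditions and examples}\label{sec6}

\subsection{Proof of Corollary \ref{positivity}}

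By Theorem \ref{halfplane}(a), nonconstant disks and vortices of positive energy represent the same classes. So (P1) and (P3) are equivalent.

Let $\bar u$ be a nonconstant holomorphic disk in $(X,L)$. Lift it to an admissible gauged map $(A,u_0)$ on $\DD$ with $\mu(u_0)=0$. Theorem \ref{main}, with $Z=\emptyset$ and $\sigma=0$, gives $g\in\mathcal G$ with $gA=0$. Then $u=gu_0$ is a holomorphic disk in $(V,L_V)$. It projects to $\bar u$, so it is nonconstant, and it is homotopic to $u_0$. Along $u_0$ the bundle pair $(TV,TL_V)$ is the sum of the pullback of $(TX,TL)$ and the trivial pair $(\g,\fk)$. So $u$ and $\bar u$ have the same Maslov index, and (P1) implies (P2).

The last assertion now follows from \cite[Proposition 7.13]{WX}, which gives $\mathbf W^0=\mathbf W^\infty$ under (P1), (P2) and (P3). \qed

\subsection{Homogeneous Lagrangians}

The following criterion for regularity of disks is known; see \cite{CO} for toric orbits and \cite{EL} in general. Theorem \ref{halfplane} transfers it to vortices.

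\begin{lemma}\label{homogeneous}
Assume {\rm(H)}. Suppose that $L_V$ is an orbit of a compact group acting holomorphically on $V$. Then every affine vortex over $\HH$ is regular.
\end{lemma}

\begin{proof}
Let $\theta\in(\operatorname{coker}D_u)^*$. The proof of \eqref{annihilate}, applied to the larger group, shows that $\theta$ annihilates all its generating vector fields. Along $L_V$ these span $TV$ over $\C$. So $\theta$ vanishes on $\partial\DD$, and hence everywhere. Now apply Theorem \ref{halfplane}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{toric}]
Here $L_V$ is a product of circles $|z_j|=r_j$. The components of a holomorphic disk are the finite Blaschke products
\[
u_j(z)=c_j\prod_{a\in D_j}\frac{z-a}{z-\bar a},\qquad|c_j|=r_j.
\]
So a disk modulo $K$ is determined by the divisors $D_j$ and the point $K(c_1,\dots,c_N)\in L$, and these data are arbitrary. Complex gauge transformations do not change the divisors. Apply Theorem \ref{halfplane}(a), and Lemma \ref{homogeneous} for the group $T^N$.
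\end{proof}

\begin{proof}[Proof of Corollary \ref{polygon}]
The Lagrangian $L_V$ is an orbit of $SO(3)^{l+1}$, so Lemma \ref{homogeneous} applies. The hypotheses of \cite[Theorem 1.4]{WX} are verified in \cite[Section 9]{WX}. It is also shown there that $L_V$ is monotone, which gives (P1). Apply Corollary \ref{positivity}.
\end{proof}

\section{Obstructed Lagrangian tori}\label{sec7}

In this section we prove Theorem \ref{obstructed}. A product torus with $n-3$ small factors is a thickening of an isotropic three-torus. We use the flexibility of the latter to move it until it bounds a disk of Maslov index zero that is much smaller than every other disk.

\subsection{The local model}

For $\epsilon\geq0$ define $f_\epsilon:S^1\times\C\to\C^3$ by
\[
f_\epsilon(\theta,\zeta)=\Big(\sqrt{|\zeta|^2+\epsilon}\;e^{i\theta},\ \zeta,\ e^{-i\theta}\bar\zeta\Big).
\]
The Liouville form $\lambda=\frac12\sum|z_j|^2\,d\arg z_j$ pulls back to $\frac\epsilon2d\theta$. For $\epsilon>0$ the image is the Harvey--Lawson Lagrangian $H_\epsilon$. The map $f_0$ collapses the core circle $\{\zeta=0\}$ to the origin and is a Lagrangian embedding elsewhere. Along the core, the complex determinant of the coordinate frame of $f_\epsilon$ is constant. So $H_\epsilon$ has Maslov class zero.

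\begin{lemma}\label{HL}
For $\epsilon>0$, every nonconstant holomorphic disk in $(\C^3,H_\epsilon)$ has the form $(\sqrt\epsilon\,B,0,0)$, where $B$ is a finite Blaschke product. Its area is $\pi\epsilon\deg B$. The disks of degree one are regular.
\end{lemma}

\begin{proof}
The function $u_1u_2u_3$ is real and nonnegative on the boundary, so it is a constant $c\geq0$. If $c>0$, then $u_1$ has no zeros. The boundary loop then has winding number zero in $\theta$, and the area is zero. If $c=0$, then $\zeta=0$ along the boundary. Hence $u_2=u_3=0$, and $u_1/\sqrt\epsilon$ is a Blaschke product.

For $B(z)=z$ the linearized problem splits into a tangential part, which is regular, and a normal part. The normal part has boundary condition $\{(\zeta,\bar z\bar\zeta)\}\subset\C^2$, with Maslov index $-2$ and Fredholm index $0$. A holomorphic section $(a,b)$ satisfies $zb=\bar a$ on the unit circle. So $zb$ and $a$ are constant, and both vanish since $zb$ vanishes at the origin. The normal operator is therefore invertible.
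\end{proof}

\subsection{Framed isotropic tori}

Let $n\geq4$. A \emph{framed} isotropic immersion of a three-manifold in $\C^n$ is an isotropic immersion together with a trivialization of its symplectic normal bundle. If the domain lies in $T^3$, the framing and the standard parallelization define a \emph{Gauss map} to $U(n)$, up to homotopy. We use two standard consequences of the Gromov--Lees $h$-principle for isotropic immersions \cite[Chapter 14]{EM}.
\begin{enumerate}
\item[(I1)] Let $N\subset T^3$ be a compact domain. Suppose that a framed isotropic immersion is given on a collar of $\partial N$, with the pullback of $\lambda$ equal to zero. Then every extension of its Gauss map over $N$ is homotopic, relative to the collar, to the Gauss map of a framed isotropic extension.
\item[(I2)] Framed isotropic immersions of $T^3$ with homotopic Gauss maps are homotopic through framed isotropic immersions.
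\end{enumerate}
Since $3+3+1<2n$, local Hamiltonian perturbations remove all double points from such an immersion, and from a path of them.

Let $T(r)\subset\C^{n-3}$ be the product of $n-3$ circles of radius $r$. By the isotropic neighborhood theorem, a framed embedded isotropic torus $Q$ has a neighborhood modelled on $T^*Q\times\C^{n-3}$. For small $r$ this neighborhood contains the Lagrangian torus $Q\times T(r)$. By (I2), the Lagrangian isotopy class of $Q\times T(r)$ depends only on the homotopy class of the Gauss map of $Q$. The standard torus $(S^1)^3\times\{0\}$, with the constant framing, gives a product torus. We denote its Gauss map by $\Gamma$.

\begin{lemma}\label{family}
There are $r>0$ and Lagrangian tori $L_\epsilon\subset\C^n$, defined for small $\epsilon>0$, with the following properties. Put $C=\{0\}\times T(r)$.
\begin{enumerate}
\item In a neighborhood of $C$ independent of $\epsilon$, the torus $L_\epsilon$ coincides with $H_\epsilon\times T(r)$.
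\item Outside any neighborhood of $C$, the tori $L_\epsilon$ converge smoothly to an embedded Lagrangian as $\epsilon\to0$.
\item The product of the core of $H_\epsilon$ with $T(r)$ is nonzero in $H_{n-2}(L_\epsilon;\mathbb R)$.
\item The tori $L_\epsilon$ form a smooth family, and each is Lagrangian isotopic to a product torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $S=S^1\times\{|\zeta|\leq3\}$ with a tubular neighborhood of the circle $\gamma=\{(\theta,-\theta,0)\}$ in $T^3$, in such a way that $\theta$ is the first coordinate of $T^3$. Let $N=T^3\smallsetminus\{|\zeta|<1\}$, with collar $N\cap S$. Give each $f_\epsilon$ the constant framing in $\C^3\times\C^{n-3}$.

Both $\Gamma$ and the Gauss map of $f_1$ have determinant of degree zero along $\gamma$. They are therefore homotopic over $S$. So $\Gamma$ is homotopic to a map $\Gamma_1$ which equals the Gauss map of $f_1$ on $S$. Over the collar, the maps $f_\epsilon$ with $0\leq\epsilon\leq1$ give a homotopy of Gauss maps. Extend it to a homotopy from $\Gamma_1|_N$ to a map $\Gamma_0$. By (I1), the map $f_0|_{S\smallsetminus\gamma}$ extends to a framed isotropic immersion of $T^3\smallsetminus\gamma$ whose Gauss map on $N$ is homotopic to $\Gamma_0$ relative to the collar. After a perturbation outside $S$, this extension is injective and misses the origin.

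Choose a symplectic identification of a neighborhood of the image of $N$ with a neighborhood of the zero section in $T^*N\times\C^{n-3}$. We require that over $\{1\leq|\zeta|\leq5/2\}$ it is the product of a Weinstein chart in $\C^3$ with the identity of $\C^{n-3}$. Over $\{3/2\leq|\zeta|\leq2\}$ the Lagrangian $H_\epsilon$ is then the graph of a closed one-form. This form tends to zero with $\epsilon$, and its class is $\pm\frac\epsilon2[d\theta]$. The form $d\theta$ extends over $T^3$. So, after cutting off an exact term, our one-form extends to a closed form on $T^3\smallsetminus\{|\zeta|<3/2\}$ which also tends to zero with $\epsilon$.

Gluing the graph of this form to the inner part of $H_\epsilon$ gives a framed isotropic torus $Q_\epsilon$. Undoing the homotopy over the collar shows that its Gauss map is homotopic to $\Gamma_1$, hence to $\Gamma$. Fix a small $r$ and form $L_\epsilon=Q_\epsilon\times T(r)$ in the two charts. It is embedded for all small $\epsilon$, and (a) and (b) hold by construction. Property (c) holds because $\gamma$ is nonzero in $H_1(T^3;\mathbb R)$. For (d), fix $\epsilon$, shrink $r$, and apply (I2).
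\end{proof}

\subsection{Proof of Theorem \ref{obstructed}}

The tori $L_\epsilon$, together with an isotopy from one of them to a product torus, lie in a bounded subset of $\C^n$. After rescaling they lie in the given Darboux ball. All product tori in that ball are Lagrangian isotopic in it. So it remains to show that $L_\epsilon$ is totally obstructed for small $\epsilon$. Fix a compatible almost complex structure on $M$ that is standard near $C$.

We first determine the stable disks of least area. Choose a neighborhood $U=U_1\times U_2$ of $C$, with $U_1\subset\C^3$ and $U_2\subset(\C^*)^{n-3}$, on which the almost complex structure is standard and Lemma \ref{family}(a) holds. By Lemma \ref{family}(b), the tori $L_\epsilon$ have uniformly bounded geometry near $M\smallsetminus U$. The monotonicity lemma \cite{Sik} then gives $\delta>0$, independent of $\epsilon$, such that every nonconstant holomorphic disk meeting $M\smallsetminus U$ has area at least $\delta$. We may assume that nonconstant holomorphic spheres also have area at least $\delta$.

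A disk of area less than $\delta$ therefore lies in $U$. Its last $n-3$ components have no zeros and have constant modulus on the boundary, so they are constant. Its first three components are described by Lemma \ref{HL}. Hence for small $\epsilon$ the least area of a nonconstant stable disk is $\pi\epsilon$. It is attained in a single class $B$, of Maslov index zero. The moduli space of disks in the class $B$ with one boundary marking is compact and regular. Its evaluation map is a diffeomorphism onto the product of the core of $H_\epsilon$ with $T(r)$. Let $o\in H^2(L_\epsilon;\mathbb R)$ be the Poincar\'e dual of this submanifold. By Lemma \ref{family}(c), $o\neq0$.

We now use three properties of the de Rham model of the Fukaya algebra \cite{FOOO,FOOO2}. Its energy zero part is the de Rham algebra. Its other terms $q^{\omega(B')}\mathfrak m_{k,B'}$ are indexed by classes $B'$ of stable disks. For a class of least area with regular moduli space, $\mathfrak m_{0,B'}(1)$ is Poincar\'e dual, up to sign, to the cycle given by the evaluation map.

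Pass to the canonical model on $H^*(L_\epsilon)$, using a flat metric on the torus. Harmonic forms are then closed under the wedge product. So the energy zero part of the canonical model is the exterior algebra, with no higher operations. Let $y$ be a local system and $b\in H^{\rm odd}(L_\epsilon;\Lambda_+)$. The energy zero part contributes only $\pm b\wedge b=0$ to the Maurer--Cartan sum. Every other term involving $b$ has order greater than $\pi\epsilon$ in $q$. Thus
\[
\sum_{k\geq0}\mathfrak m_k(b,\dots,b)=\pm\,y(\partial B)\,q^{\pi\epsilon}\,o+(\text{terms of higher order in }q).
\]
The holonomy $y(\partial B)$ is a unit and $o$ is a nonzero class of degree two. So this sum is not a multiple of the unit of the algebra.

Finally, a bulk class of positive degree can be represented by a form that vanishes on a smaller ball containing $L_\epsilon$ and the disks of class $B$. It then affects neither the constant disks nor those of class $B$. A bulk class of degree zero only adds a multiple of the unit. The conclusion therefore holds for every bulk deformation. \qed

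\end{document}
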